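\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{A short proof of the lifting theorem for non-tempered cusp forms on $O(1,8n+1)$}
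\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Narita and Pitale lifted Maass cusp forms of level one to cusp forms on $O(1,8n+1)$ and determined the representations generated by the lifts of Hecke eigenforms. We give a short proof of both results. Automorphy follows from a Poisson summation in one variable. The Hecke theory follows from the fact that a $p$-adic test function which equals its Fourier transform, and is supported on vectors of integral norm, is determined by its values on isotropic vectors. This fact is an instance of Hensel's lemma, and it gives the Satake parameters without decomposing any double coset of the orthogonal group.
\end{abstract}

\section{Introduction}
Liftings from $\SL_2$ are a basic source of cusp forms with non-tempered local components. For orthogonal groups the holomorphic examples go back to Oda \cite{Od} and Rallis--Schiffmann \cite{RS}. On real hyperbolic spaces of small dimension there are the liftings of \cite{P}, \cite{MuNP} and \cite{NPW}. Li, Narita and Pitale \cite{LNP} constructed such a lifting in every dimension $8n+1$. The purpose of this paper is to prove their main theorems by a simpler argument.

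Let $S$ be the Gram matrix of a positive definite even unimodular lattice $L=\Z^{8n}$, and put $\langle x,x'\rangle={}^txSx'$, $q_S(x)=\frac12\langle x,x\rangle$ and $|x|_S=\sqrt{q_S(x)}$. Let $\cG=O(1,8n+1)$ be the orthogonal group of
\[
Q=\begin{pmatrix}&&1\\&-S&\\1&&\end{pmatrix},
\]
and let $\Gamma_S$ be the stabilizer of $\Z^{8n+2}$ in $\cG(\Q)$. We write $\e(z)=\exp(2\pi iz)$. Take a Maass cusp form for $\SL_2(\Z)$,
\[
f(\tau)=\sum_{m\ne0}c_f(m)W_{0,ir/2}(4\pi|m|v)\e(mu)\qquad(\tau=u+iv).
\]
Its lift is the function on the hyperbolic space $\{(x,y)\mid x\in\R^{8n},\ y>0\}$ given by
\begin{equation}\label{lift}
\begin{split}
F_f(x,y)&=\sum_{\lambda\in L\setminus\{0\}}A(\lambda)\,y^{4n}K_{ir}(4\pi|\lambda|_Sy)\,\e(\langle\lambda,x\rangle),\\
A(\lambda)&=|\lambda|_S\sum_{d\ge1,\ \lambda\in dL}c_f\bigl(-q_S(\lambda)/d^2\bigr)\,d^{4n-2}.
\end{split}
\end{equation}
The following two statements are Theorems 1.1 and 1.2 of \cite{LNP}.

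\begin{thm}[Theorem \ref{automorphy}]\label{intro1}
The series $F_f$ defines a cusp form for $\Gamma_S$, which vanishes identically only when $f=0$.
\end{thm}

\begin{thm}[Section \ref{reps}]\label{intro2}
Let $f\neq0$ be a Hecke eigenform with eigenvalues $\lambda_p$, and put $\alpha_p=\frac12\bigl(\lambda_p+\sqrt{\lambda_p^2-4}\,\bigr)$.
\begin{enumerate}
\item The cuspidal representation $\pi_{F_f}$ of $\cG(\A)$ generated by $F_f$ is irreducible. It is a restricted tensor product $\otimes'_{v\le\infty}\pi_v$ of irreducible admissible representations.
\item For each prime $p$, the factor $\pi_p$ is the spherical constituent of the unramified principal series with Satake parameter
\[
\diag\bigl(\alpha_p^2,\ p^{4n-1},\dots,p,1,1,p^{-1},\dots,p^{-(4n-1)},\ \alpha_p^{-2}\bigr).
\]
\item The factor $\pi_\infty$ is tempered, and no $\pi_p$ with $p<\infty$ is tempered.
\end{enumerate}
\end{thm}

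The entries $\alpha_p^2,1,\alpha_p^{-2}$ form the Satake parameter of $\sym^2(f)$, so the formula of \cite{LNP} for the standard $L$-function follows at once.

\begin{cor}
For every prime $p$ one has
\[
L_p(\pi_{F_f},\mathrm{St},s)=L_p(\sym^2(f),s)\prod_{|j|\le 4n-1}\zeta_p(s+j).
\]
\end{cor}

In \cite{LNP} the automorphy is deduced from Borcherds' general formula \cite[Theorem 7.1]{B} for the Fourier expansion of a theta lift. The longer part of that paper concerns Theorem \ref{intro2}. It starts from Sugano's recurrence relations for local Whittaker functions \cite[Section 7]{Su}, computes the eigenvalues of $4n+1$ generators of the Hecke algebra on $F_f$, computes them again in a principal series, and compares the results. One could instead quote the unramified theta correspondence of Rallis \cite{Ra}, using the adelic theta integral of Marshall--Narita--Pitale \cite{MNP}. Kim--Yamauchi \cite{KY} appeal to the local theta correspondence in this way for a related lifting to $SO(3,n+1)$. The work is then done inside the quoted theorem.

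We use none of these results. Our main step is Lemma \ref{cone}, by which an identity between the relevant $p$-adic test functions need only be checked on the isotropic cone. On the cone, a spherical function is a sequence indexed by $\Z$, and the classical operator $T_{p^2}$ becomes $X+1+X^{-1}$ for a shift $X$. The eigenvectors of $X$ are the spherical vectors of principal series of the shape in Theorem \ref{intro2}. This treats all Hecke operators and all primes, including $2$, together. The facts that we quote are classical and are stated where they are used. They concern unimodular lattices, reduction theory, Jacobi's theta function, Maass forms for $\SL_2(\Z)$, two Bessel integrals and spherical representations.

Several ideas are borrowed. The realization of $F_f$ as a theta lift, the use of the integral \eqref{bessel} and the non-vanishing argument are from \cite{LNP} (see also \cite{MuNP}). Unfolding a theta kernel after a partial Poisson summation is the method of Niwa \cite{Ni} and Borcherds \cite[Section 5]{B}; we only set it up so that the computation takes a few lines. Proposition \ref{eichler} is a case of Eichler's commutation relation as generalized by Rallis \cite{Ra}. Restriction to isotropic vectors is a standard map from the Weil representation to induced representations (cf.~\cite{Ra}, \cite{Ku}), and comparing supports with periods is in the spirit of Howe's lattice arguments \cite[Chapitre 5]{MVW}. Irreducibility is proved by the usual argument for Gelfand pairs (cf.~\cite{NPS}). Our contribution is the elementary proof of the commutation relation through Lemma \ref{cone}, which we have not seen elsewhere, and the resulting short proof of the two theorems.

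Section \ref{notation} fixes the notation. Theorem \ref{intro1} is proved in Section \ref{lifting}, the Hecke theory occupies Section \ref{hecke}, and Theorem \ref{intro2} is deduced in Section \ref{reps}.

\section{Basic notation}\label{notation}
\subsection{Groups and lattices}\label{lattices}
Throughout, $k=4n$. Let $V=\Q^{2k+2}$ carry the forms
\[
(w,w')={}^twQw',\qquad q(a,\mu,c)=ac-q_S(\mu),
\]
and put $L_0=\Z\oplus L\oplus\Z$. We write $G_v=\cG(\Q_v)$. Let $K_p\subset G_p$ be the stabilizer of $L_{0,p}=L_0\otimes\Z_p$, and let $K_\infty\subset G_\infty$ be the stabilizer of $\{\pm\nu_0\}$, where $\nu_0=(1,0,1)$. Put $K_f=\prod_pK_p$ and $K=K_\infty K_f$. Compact groups are given volume one.

The map $g\mapsto g\nu_0$ identifies $G_\infty/K_\infty$ with $\{\nu\in V\otimes\R\mid q(\nu)=1\}/\{\pm1\}$. The Iwasawa coordinates on this hyperbolic space are given by
\[
\nu(x,y)=y^{-1}\bigl(y^2+q_S(x),\,x,\,1\bigr)\qquad(x\in\R^{2k},\ y>0).
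\]
We denote by $\Delta$ the Laplacian of the invariant metric $y^{-2}(q_S(dx)+dy^2)$.

We need three standard facts about lattices.
\begin{enumerate}
\item[(L1)] All even unimodular lattices of signature $(1,2k+1)$ are isometric \cite[Chapter V, Section 2.2]{Se}. Applied to the lattices $gL_0$ with $g\in\cG(\A_f)$, this gives $\cG(\A)=\cG(\Q)G_\infty K_f$.
\item[(L2)] The cusps of $\Gamma_S$ are represented by primitive isotropic vectors $l\in L_0$. By unimodularity such an $l$ lies in a hyperbolic plane which splits off $L_0$. Hence $l$ is the first vector of a basis of $L_0$ whose Gram matrix has the shape of $Q$, with some positive definite even unimodular $S'$ in place of $S$. We call such a basis \emph{adapted}. By (L1) every $S'$ of rank $2k$ occurs.
\item[(L3)] An even unimodular $\Z_p$-lattice is determined by its rank and determinant \cite[Sections 92--93]{OM}. Hence $L_{0,p}$ is an orthogonal sum of $k+1$ hyperbolic planes $\Z_pe_i+\Z_pe_i'$. If $B$ is the stabilizer of the flag defined by $e_1,\dots,e_{k+1}$, then $G_p=K_pB=BK_p$. With Witt's theorem, this shows that $K_p$ is transitive on the primitive isotropic vectors of $L_{0,p}$.
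\end{enumerate}

\subsection{Automorphic forms}
The form $f$ is bounded and decays exponentially as $v\to\infty$, and its boundedness gives $c_f(m)=O(1)$. The parameter $r$ is real, since $\SL_2(\Z)$ has no exceptional eigenvalues \cite[Chapter 11]{Iw}. On functions of period one on the upper half plane $\mathfrak h$ we put
\[
T_mf(\tau)=m^{-1/2}\sum_{ad=m}\ \sum_{b\bmod d}f\Bigl(\frac{a\tau+b}{d}\Bigr)\qquad(a,d\ge1).
\]
On $\SL_2(\Z)$-invariant functions one has $T_{p^2}=T_p^2-1$. The $T_m$ are symmetric for the pairing $\int_{\SL_2(\Z)\backslash\mathfrak h}f_1f_2\,v^{-2}du\,dv$ of a cusp form with an invariant function of moderate growth. For an eigenform, $\lambda_p$ is defined by $T_pf=\lambda_pf$.

A \emph{cusp form for $\Gamma_S$} is a smooth function of moderate growth on $\Gamma_S\backslash G_\infty/K_\infty$ which is an eigenfunction of $\Delta$ and has zero constant term at every cusp. (The Casimir operator of \cite{LNP} acts as $\Delta/4k$.) By (L1) it extends uniquely to $\cG(\Q)\backslash\cG(\A)/K$. The extension is an adelic cusp form, and we denote it by the same letter.

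\section{The lifting construction}\label{lifting}
In this section we prove Theorem \ref{intro1} in the following form.

\begin{thm}\label{automorphy}
The function $F_f$ is a bounded cusp form for $\Gamma_S$ with $\Delta F_f=-(k^2+r^2)F_f$. If $f\ne0$ then $F_f\ne0$.
\end{thm}

\subsection{The theta kernel as a Poincar\'e series}
We specify the archimedean test function by its Fourier transform. Put
\[
h(t)=\int_\R\xi^ke^{-\pi\xi^2}\e(t\xi)\,d\xi .
\]
This is an even polynomial times $e^{-\pi t^2}$. Fourier inversion and analytic continuation give
\begin{equation}\label{hhat}
\int_\R h(t)\e(-t\xi)\,dt=\xi^ke^{-\pi\xi^2}\qquad(\xi\in\C).
\end{equation}
For $q(\nu)=1$ we define
\[
\Phi_\tau(w,\nu)=v^{(k+1)/2}\,h\bigl(\sqrt v\,(w,\nu)\bigr)\,\e(-q(w)\tau),\qquad
\Theta(\tau,\nu)=\sum_{w\in L_0}\Phi_\tau(w,\nu).
\]
The form $(w,\nu)^2-2q(w)$ is positive definite. So the series converges absolutely, and it is $O(v^{(k+1)/2})$ as $v\to\infty$. It is even in $\nu$, and its definition involves no basis of $L_0$. In particular $\Theta(\tau,\gamma\nu)=\Theta(\tau,\nu)$ for $\gamma\in\Gamma_S$.

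Let $\theta(\tau,z)=\sum_{\mu\in L}\e(q_S(\mu)\tau+\langle\mu,z\rangle)$, with $z\in\C^{2k}$, be the Jacobi theta function of $L$. It is even in $z$ and satisfies
\begin{equation}\label{jacobi}
\theta\Bigl(\gamma\tau,\frac z{c\tau+d}\Bigr)=(c\tau+d)^k\,\e\Bigl(\frac{c\,q_S(z)}{c\tau+d}\Bigr)\theta(\tau,z),\qquad\gamma=\smat{*}{*}{c}{d}\in\SL_2(\Z).
\end{equation}
This classical formula is clear for $\tau\mapsto\tau+1$, and is Poisson summation on $L$ for $\tau\mapsto-1/\tau$. Let $\Gamma_\infty$ be the group of upper triangular matrices in $\SL_2(\Z)$.

\begin{lem}\label{poincare}
We have
\[
\Theta(\tau,\nu(x,y))=2y^{k+1}\sum_{m\ge1}m^k\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}
\exp\Bigl(-\frac{\pi m^2y^2}{\operatorname{Im}\gamma\tau}\Bigr)\theta(\gamma\tau,mx).
\]
In particular $\Theta$ is $\SL_2(\Z)$-invariant in $\tau$.
\end{lem}

\begin{proof}
For $w=(a,\mu,c)$ we have $(w,\nu(x,y))=(a+\beta)/y$, where $\beta=cy^2+cq_S(x)-\langle\mu,x\rangle$. Fix $\mu$ and $c$, and write $j=c\tau+d$. Poisson summation in $a$ and \eqref{hhat} give
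\[
v^{(k+1)/2}\sum_{a\in\Z}h\Bigl(\frac{\sqrt v\,(a+\beta)}y\Bigr)\e(-ac\tau)
=y^{k+1}\sum_{d\in\Z}j^k\,e^{-\pi y^2j^2/v}\,\e(\beta j).
\]
Since $j-2icv=\bar j$, we have $e^{-\pi y^2j^2/v}\e(cy^2j)=e^{-\pi y^2|j|^2/v}$. Multiplying by $\e(q_S(\mu)\tau)$ and summing over $\mu$ and $c$, we get
\[
\Theta(\tau,\nu(x,y))=y^{k+1}\sum_{c,d\in\Z}e^{-\pi y^2|j|^2/v}\;j^k\,\e\bigl(cj\,q_S(x)\bigr)\,\theta(\tau,jx).
\]
The rearrangement is allowed because the term indexed by $(\mu,c,d)$ has modulus $|j|^k\exp(-\pi y^2|j|^2/v-2\pi vq_S(\mu-cx))$.

The pair $(c,d)=(0,0)$ contributes nothing. Any other pair is $m\ge1$ times the bottom row of some $\gamma\in\SL_2(\Z)$, and each coset $\Gamma_\infty\gamma$ has two bottom rows. For such a pair $|j|^2/v=m^2/\operatorname{Im}\gamma\tau$, and \eqref{jacobi} with $z=jx$ gives $j^k\e(cj\,q_S(x))\theta(\tau,jx)=m^k\theta(\gamma\tau,mx)$.
\end{proof}

\subsection{Identification of the theta lift with $F_f$}
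\begin{prop}\label{thetalift}
We have
\[
F_f(x,y)=\frac18\int_{\SL_2(\Z)\backslash\mathfrak h}f(\tau)\,\Theta(\tau,\nu(x,y))\,\frac{du\,dv}{v^2}.
\]
\end{prop}

\begin{proof}
Insert Lemma \ref{poincare}, unfold to the strip $0\le u\le1$, and integrate over $u$. The right hand side becomes
\[
\frac{y^{k+1}}4\sum_{m\ge1}\sum_{\mu\ne0}m^kc_f(-q_S(\mu))\,\e(\langle m\mu,x\rangle)\,I(m,\mu),
\]
where
\[
I(m,\mu)=\int_0^\infty W_{0,ir/2}(4\pi q_S(\mu)v)\,e^{-2\pi q_S(\mu)v-\pi m^2y^2/v}\,\frac{dv}{v^2}.
\]
All interchanges are justified by the majorant $|f(\tau)|\,\theta(iv,0)\sum_mm^ke^{-\pi m^2y^2/v}$, which decays rapidly both as $v\to0$ and as $v\to\infty$. For $a,b>0$ one has \cite[4.22 (22)]{EMOT}
\begin{equation}\label{bessel}
\int_0^\infty e^{-bt-a/(2t)}\,W_{0,ir/2}(a/t)\,dt=2\sqrt{a/b}\;K_{ir}(2\sqrt{ab}).
\end{equation}
With $t=1/v$, $a=4\pi q_S(\mu)$ and $b=\pi m^2y^2$, this gives
\[
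I(m,\mu)=\frac{4|\mu|_S}{my}K_{ir}(4\pi m|\mu|_Sy).
\]
Collecting the terms with $m\mu=\lambda$, we obtain \eqref{lift}.
\end{proof}

\subsection{Cuspidality and non-vanishing}
The next lemma and the idea of its proof are taken from \cite[Section 3.3]{LNP}.

\begin{lem}\label{negative}
If $f\ne0$, then $c_f(-m)\ne0$ for some $m\ge1$.
\end{lem}

\begin{proof}
Put $f_0(v)=f(iv)$ and $f_1(v)=v\,(\partial_uf)(iv)$. From $f(-1/\tau)=f(\tau)$ we get $f_0(1/v)=f_0(v)$ and $f_1(1/v)=-f_1(v)$. So their Mellin transforms $M_0(s)$ and $M_1(s)$ are entire, with $M_0$ even and $M_1$ odd. Suppose that $c_f(m)=0$ for all $m<0$. For large $\operatorname{Re}s$ we then have $M_0(s)=D(s)\gamma(s)$ and $M_1(s)=\frac i2D(s)\gamma(s+1)$, where $D(s)=\sum_{m\ge1}c_f(m)(4\pi m)^{-s}\not\equiv0$ and
\[
\gamma(s)=\int_0^\infty W_{0,ir/2}(t)\,t^{s-1}dt=\frac{2^{2s-1}}{\sqrt\pi}\,\Gamma\Bigl(\frac{2s+1+ir}4\Bigr)\Gamma\Bigl(\frac{2s+1-ir}4\Bigr).
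\]
Thus the meromorphic function $\gamma(s+1)/\gamma(s)$ is odd. But it is finite and non-zero at $s=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{automorphy}]
The coefficients $A(\lambda)$ grow polynomially. Hence \eqref{lift} may be differentiated termwise, and it is bounded on every region $y\ge y_0>0$. Bessel's equation gives the eigenvalue of $\Delta$, and Proposition \ref{thetalift} gives the $\Gamma_S$-invariance.

The kernel $\Theta$ does not depend on a basis, so Proposition \ref{thetalift} applies in every adapted basis. By (L2), the expansion of $F_f$ at any cusp is therefore the series \eqref{lift} for the corresponding $S'$. In particular all constant terms vanish. By reduction theory finitely many regions $y\ge y_0$, taken in adapted bases, cover $\Gamma_S\backslash G_\infty/K_\infty$. So $F_f$ is bounded.

Let $f\ne0$, and let $m_0\ge1$ be minimal with $c_f(-m_0)\ne0$. Take the cusp with lattice $E_8^n$. The lattice $E_8$ has $240\sigma_3(m_0)>0$ vectors $\lambda$ with $q_{S'}(\lambda)=m_0$, and each of them has $A(\lambda)=\sqrt{m_0}\,c_f(-m_0)\ne0$.
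\end{proof}

\section{Hecke theory for the lifting}\label{hecke}
\subsection{Local theory on the isotropic cone}\label{local}
Fix a prime $p$ and a character $\psi$ of $\Q_p$ with kernel $\Z_p$. Put $V_p=V\otimes\Q_p$ and $\Lambda=L_{0,p}$. Let $\cS$ be the space of locally constant compactly supported functions on $V_p$. The Fourier transform is $\hat\varphi(w)=\int\varphi(w')\psi((w,w'))\,dw'$, where $\Lambda$ has volume one. We put
\[
\cS^0=\{\varphi\in\cS\mid\hat\varphi=\varphi,\ \ q(w)\in\Z_p\text{ whenever }\varphi(w)\ne0\}.
\]
This space contains the characteristic function $\varphi_0$ of $\Lambda$. It is stable under the action $(g\varphi)(w)=\varphi(g^{-1}w)$ of $G_p$.

\begin{lem}\label{cone}
If $\varphi\in\cS^0$ vanishes at all isotropic vectors outside $p\Lambda$, then $\varphi=0$.
\end{lem}

\begin{proof}
Suppose that $\varphi\ne0$, and let $j\ge0$ be minimal such that $\varphi$ is supported in $p^{-j}\Lambda$. Then $\varphi=\hat\varphi$ is invariant under translation by $p^j\Lambda$. If $j=0$, then $\varphi$ is a non-zero multiple of $\varphi_0$, and it does not vanish at $e_1$.

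If $j\ge1$, choose $w\notin p^{1-j}\Lambda$ with $\varphi(w)\ne0$. As $p^jw$ is primitive, there is $w'\in\Lambda$ with $(p^jw,w')=1$. By Hensel's lemma the polynomial
\[
q(w+tp^jw')=q(w)+t+p^{2j}q(w')\,t^2\in\Z_p[t]
\]
has a root $t\in\Z_p$. The vector $w+tp^jw'$ is then isotropic and lies outside $\Lambda$, and $\varphi$ takes the value $\varphi(w)\ne0$ there. Both cases contradict the hypothesis.
\end{proof}

The local counterpart of $T_{p^2}$ will be the operator
\begin{equation}\label{U}
(U\varphi)(w)=\sum_{ad=p^2}(p/d)^k\,\one_{a\Z_p}(q(w))\,\varphi(dw/p).
\end{equation}
It commutes with $G_p$.

\begin{lem}\label{stable}
The operator $U$ preserves $\cS^0$.
\end{lem}

\begin{proof}
We use the linear model of the Weil representation. By (L3) we may write $V_p=\Q_p^{k+1}\times\Q_p^{k+1}$, with $\Lambda$ the standard lattice and $q(\xi,\eta)=\xi\cdot\eta$. The partial Fourier transform $\varphi^\flat(\xi,\zeta)=\int\varphi(\xi,\eta)\psi(\eta\cdot\zeta)\,d\eta$ is a bijection of $\cS$. So $(\rho(\sigma)\varphi)^\flat(\xi,\zeta)=\varphi^\flat((\xi,\zeta)\sigma)$ defines a representation $\rho$ of $\SL_2(\Q_p)$ on $\cS$. From the definition and Fourier inversion we get
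\begin{gather*}
\rho\smat1t01\varphi(w)=\psi(tq(w))\varphi(w),\qquad
\rho\smat t00{t^{-1}}\varphi(w)=|t|_p^{k+1}\varphi(tw),\\
\rho\smat01{-1}0\varphi=\hat\varphi .
\end{gather*}
Thus $\cS^0$ is the space of $\SL_2(\Z_p)$-fixed vectors.

The set of $\sigma\in\SL_2(\Q_p)$ with $p\sigma$ integral is bi-invariant under $\SL_2(\Z_p)$. Its cosets $\sigma\SL_2(\Z_p)$ are represented by
\[
\sigma=p^{-1}\smat db0a=\smat1{b/a}01\smat{d/p}00{p/d}\qquad(ad=p^2,\ b\bmod d).
\]
For $\varphi\in\cS^0$ the function
\[
\sum_\sigma\rho(\sigma)\varphi(w)=\sum_{ad=p^2}(p/d)^{k+1}\varphi(dw/p)\sum_{b\bmod d}\psi(b\,q(w)/a)
\]
therefore lies in $\cS^0$. If $\varphi(dw/p)\ne0$, then $d\,q(w)/a=q(dw/p)\in\Z_p$, so the inner sum equals $d\,\one_{a\Z_p}(q(w))$. Hence this function is $pU\varphi$.
\end{proof}

Let $\cC\subset V_p$ be the set of non-zero isotropic vectors, and let $\cC_0$ be the set of those that are primitive in $\Lambda$. By (L3) the $K_p$-orbits on $\cC$ are the sets $p^i\cC_0$ with $i\in\Z$. For a function $\eta$ on $\cC$ put $(X\eta)(w)=p^k\eta(w/p)$. The conditions on $q(w)$ in \eqref{U} hold automatically on $\cC$, so
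\begin{equation}\label{shift}
(U\varphi)|_\cC=(X+1+X^{-1})(\varphi|_\cC).
\end{equation}
Let $\cH_p$ be the Hecke algebra of $(G_p,K_p)$. An element $T\in\cH_p$ acts on the $K_p$-fixed vectors of any $G_p$-module by the finite sum $\sum_{g\in G_p/K_p}T(g)g$.

\begin{prop}\label{eichler}
For every $T\in\cH_p$ there is a polynomial $P_T$ such that
\begin{enumerate}
\item $T\varphi_0=P_T(U)\varphi_0$,
\item $T\eta=P_T(X+1+X^{-1})\eta$ for every $K_p$-invariant function $\eta$ on $\cC$.
\end{enumerate}
\end{prop}

\begin{proof}
The functions $T\varphi_0$ and $U^j\varphi_0$ $(j\ge0)$ are $K_p$-invariant elements of $\cS^0$. The first vanishes on $p^i\cC_0$ for all sufficiently negative $i$. By \eqref{shift}, $U^j\varphi_0$ vanishes on $p^i\cC_0$ for $i<-j$ and equals $p^{-jk}$ on $p^{-j}\cC_0$. Solving a triangular system, we find $P_T$ such that $T\varphi_0-P_T(U)\varphi_0$ vanishes on $p^i\cC_0$ for all $i\le0$. Lemma \ref{cone} now gives part 1.

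The operator $D=T-P_T(X+1+X^{-1})$ on $K_p$-invariant functions on $\cC$ commutes with $X$, and it kills $\varphi_0|_\cC$ by part 1. So it kills $\one_{\cC_0}=(1-p^{-k}X)(\varphi_0|_\cC)$, and hence every $\one_{p^i\cC_0}$. Each value of $D\eta$ involves only finitely many values of $\eta$. Therefore $D=0$.
\end{proof}

\subsection{The Hecke eigenvalues of $F_f$}
We let $\cH_p$ act on the adelic form $F_f$ through right translation.

\begin{thm}\label{eigen}
If $T_pf=\lambda_pf$, then $TF_f=P_T(\lambda_p^2-1)F_f$ for all $T\in\cH_p$.
\end{thm}

\begin{proof}
For $\varphi\in\cS^0$ and $g\in\cG(\A)$ put
\[
\Theta_\varphi(\tau,g)=\sum_{w\in V}\varphi(g_p^{-1}w)\prod_{\ell\ne p}\one_{L_{0,\ell}}(g_\ell^{-1}w)\cdot\Phi_\tau(w,g_\infty\nu_0),
\]
where $\ell$ runs over primes. The function $\Theta_{\varphi_0}(\tau,\cdot)$ is left $\cG(\Q)$-invariant and right $K$-invariant, and it restricts to $\Theta$ on $G_\infty$. By (L1), Lemma \ref{poincare} and Proposition \ref{thetalift}, it is $\SL_2(\Z)$-invariant and of moderate growth in $\tau$ for every $g$, and
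\[
F_f(g)=\frac18\int_{\SL_2(\Z)\backslash\mathfrak h}f(\tau)\,\Theta_{\varphi_0}(\tau,g)\,\frac{du\,dv}{v^2}.
\]

We claim that $T_{p^2}\Theta_\varphi=\Theta_{U\varphi}$. Only vectors with $q(w)\in\Z$ contribute to $\Theta_\varphi$, so it has period one in $\tau$. For $ad=p^2$ the definition of $\Phi_\tau$ gives
\[
\Phi_{(a\tau+b)/d}(w,\nu)=(p/d)^{k+1}\,\e(-b\,q(w)/d)\,\Phi_\tau(pw/d,\nu).
\]
Summing over $b$ and dividing by $p$ yields $(p/d)^k\,\one_{d\Z_p}(q(w))\,\Phi_\tau(pw/d,\nu)$. Now replace $w$ by $dw/p$. This leaves the factors at $\ell\ne p$ unchanged and produces \eqref{U} at $p$, which proves the claim.

Let $T$ act in the variable $g$ and $T_{p^2}$ in the variable $\tau$. By Proposition \ref{eichler} and the claim,
\[
T\Theta_{\varphi_0}=\Theta_{T\varphi_0}=\Theta_{P_T(U)\varphi_0}=P_T(T_{p^2})\Theta_{\varphi_0}.
\]
The theorem follows on integrating against $f$, since $T_{p^2}$ is symmetric and $T_{p^2}f=(\lambda_p^2-1)f$.
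\end{proof}

\section{The cuspidal representation generated by the lift}\label{reps}
We now prove Theorem \ref{intro2}. Let $f\ne0$ be a Hecke eigenform. By Theorem \ref{automorphy} we may rescale $F_f$ to a unit vector $F$ of $L^2(\cG(\Q)\backslash\cG(\A))$. We write $R$ for right translation. As usual, an irreducible unitary representation is identified with its irreducible admissible module of vectors that are finite under the maximal compact subgroup.

\subsection{Irreducibility and the archimedean component}
For every place $v$ there is a function $\omega_v$ on $G_v$, equal to $1$ on $K_v$, such that
\begin{equation}\label{mean}
\int_{K_v}F(g\kappa g')\,d\kappa=\omega_v(g')F(g)\qquad(g\in\cG(\A),\ g'\in G_v).
\end{equation}
For $v=p$ this is Theorem \ref{eigen} for the double coset $K_pg'K_p$. For $v=\infty$ the left hand side, as a function of $g'$, is a smooth radial eigenfunction of $\Delta$ with eigenvalue $-(k^2+r^2)$. Such a function is determined by its value at the origin \cite[Chapter IV, Section 2]{He}. The function $y^{k+ir}$ has the same eigenvalue, so \eqref{mean} holds with
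\begin{equation}\label{omega}
\omega_\infty(g')=\int_{K_\infty}y(\kappa g')^{k+ir}\,d\kappa .
\end{equation}

Put $\omega=\prod_v\omega_v$. By \eqref{mean}, the orthogonal projection of $R(g)F$ onto the $K$-fixed vectors is $\omega(g)F$ for all $g\in\cG(\A)$. So the $K$-fixed vectors in the closed span $\pi_{F_f}$ of the $R(g)F$ form the line $\C F$. The projection of $F$ onto a closed invariant subspace of $\pi_{F_f}$ is $K$-fixed, and hence equals $0$ or $F$. Since $F$ is cyclic, $\pi_{F_f}$ is irreducible.

For the same reason the closed span $\pi_v$ of $R(G_v)F$ is irreducible, and its $K_v$-fixed vectors form the line $\C F$. The cyclic vectors $F\in\pi_{F_f}$ and $\otimes_vF\in\otimes_v'\pi_v$ both have diagonal matrix coefficient $\omega$. A cyclic unitary representation is determined by this coefficient, so $\pi_{F_f}\simeq\otimes'_v\pi_v$. This proves part 1.

As $r$ is real, \eqref{omega} is the diagonal coefficient of the spherical vector $y^{k+ir}$ in the representation unitarily induced from the character $y^{ir}$ of the minimal parabolic subgroup. Thus $\pi_\infty$ embeds in a unitary principal series, and it is tempered.

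\subsection{The components at finite places}
Let $t_1,\dots,t_{k+1}$ be the diagonal entries of $b\in B$ at $e_1,\dots,e_{k+1}$. The modulus character of $B$ satisfies $\delta_B^{1/2}(b)=\prod_i|t_i|_p^{k+1-i}$. For an unramified character $\chi(b)=\prod_i\chi_i(t_i)$, the principal series $I(\chi)$ consists of the smooth functions $\phi$ on $G_p$ with $\phi(bg)=(\chi\delta_B^{1/2})(b)\phi(g)$. Its Satake parameter is
\[
\diag\bigl(\chi_1(p),\dots,\chi_{k+1}(p),\chi_{k+1}(p)^{-1},\dots,\chi_1(p)^{-1}\bigr).
\]
Since $G_p=BK_p$, its $K_p$-fixed vectors form a line. Hence exactly one irreducible constituent, the spherical one, has a non-zero $K_p$-fixed vector.

Let $\eta$ be the function on $\cC$ which equals $(p^k\alpha_p^{-2})^i$ on $p^i\cC_0$. Then $X\eta=\alpha_p^2\eta$. As $\alpha_p^2+1+\alpha_p^{-2}=\lambda_p^2-1$, part 2 of Proposition \ref{eichler} gives
\[
T\eta=P_T(\lambda_p^2-1)\eta\qquad(T\in\cH_p).
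\]
Put $\phi(g)=\eta(g^{-1}e_1)$. This function is right $K_p$-invariant, and under right translation it has the same Hecke eigenvalues as $\eta$. From $b^{-1}e_1=t_1^{-1}e_1$ we get
\[
\phi(bg)=|t_1|_p^k\,\alpha_p^{2\operatorname{ord}_pt_1}\,\phi(g).
\]
So $\phi$ is the spherical vector of $I(\chi)$, where
\[
\chi_1(p)=\alpha_p^2,\qquad\chi_i(p)=p^{k+1-i}\quad(2\le i\le k+1).
\]
By Theorem \ref{eigen}, $F$ and $\phi$ have the same Hecke eigenvalues. An irreducible smooth representation with a non-zero $K_p$-fixed vector is determined by the $\cH_p$-module of these vectors. This holds for all unimodular locally profinite groups \cite[Section 4.3]{BH}, so it applies to $G_p$. Hence $\pi_p$ is the spherical constituent of $I(\chi)$, which proves part 2.

Finally, for a split connected semisimple $p$-adic group, the spherical constituent of $I(\chi)$ is tempered only if $\chi$ is unitary (cf.~\cite[Chapter V]{Mac}). We apply this to the subgroup $SO(V_p)$, which is open of index two in $G_p$ and contains $B$. The reflection exchanging $e_{k+1}$ and $e'_{k+1}$ normalizes $B$, and it fixes $\chi$ because $\chi_{k+1}=1$. So $I(\chi)$ restricts to two copies of the principal series of $SO(V_p)$ attached to $\chi$, and $\pi_p|_{SO(V_p)}$ contains the spherical constituent of the latter. That constituent is not tempered, since $\chi_k(p)=p$. Temperedness passes to open subgroups of finite index, so $\pi_p$ is not tempered. This completes the proof of Theorem \ref{intro2}.\qed

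\begin{thebibliography}{MuNP}
\bibitem[B]{B} R. E. Borcherds, Automorphic forms with singularities on Grassmannians, Invent. Math. 132 (1998), 491--562.
\bibitem[BH]{BH} C. J. Bushnell and G. Henniart, \emph{The local Langlands conjecture for $GL(2)$}, Springer, 2006.
\bibitem[EMOT]{EMOT} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G. Tricomi, \emph{Tables of integral transforms}, Vol. I, McGraw-Hill, 1954.
\bibitem[He]{He} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.
\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.
\bibitem[KY]{KY} H. H. Kim and T. Yamauchi, On explicit Fourier expansions of theta lifts to $SO(3,n+1)$ arising from elliptic newforms of level one, arXiv:2606.05549.
\bibitem[Ku]{Ku} S. S. Kudla, On the local theta-correspondence, Invent. Math. 83 (1986), 229--255.
\bibitem[LNP]{LNP} Y. Li, H. Narita and A. Pitale, An explicit construction of non-tempered cusp forms on $O(1,8n+1)$, Ann. Math. Qu\'ebec 44 (2020); arXiv:1806.10763.
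\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Publ. Ramanujan Institute 2, Madras, 1971.
\bibitem[MNP]{MNP} S. Marshall, H. Narita and A. Pitale, Petersson norms of Borcherds theta lifts to $O(1,8n+1)$ with applications to injectivity and sup-norm bounds, arXiv:2404.04426.
\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.
\bibitem[MuNP]{MuNP} M. Muto, H. Narita and A. Pitale, Lifting to $GL(2)$ over a division quaternion algebra, and an explicit construction of CAP representations, Nagoya Math. J. 222 (2016), 137--185.
\bibitem[NPS]{NPS} H. Narita, A. Pitale and R. Schmidt, Irreducibility criteria for local and global representations, Proc. Amer. Math. Soc. 141 (2013), 55--63.
\bibitem[NPW]{NPW} H. Narita, A. Pitale and S. Wagh, An explicit lifting construction of CAP forms on $O(1,5)$, arXiv:2203.04853.
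\bibitem[Ni]{Ni} S. Niwa, Modular forms of half integral weight and the integral of certain theta-functions, Nagoya Math. J. 56 (1975), 147--161.
\bibitem[Od]{Od} T. Oda, On modular forms associated with indefinite quadratic forms of signature $(2,n-2)$, Math. Ann. 231 (1977), 97--144.
\bibitem[OM]{OM} O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem[P]{P} A. Pitale, Lifting from $\widetilde{SL}(2)$ to $GSpin(1,4)$, Int. Math. Res. Not. 2005, no. 63, 3919--3966.
\bibitem[Ra]{Ra} S. Rallis, Langlands' functoriality and the Weil representation, Amer. J. Math. 104 (1982), 469--515.
\bibitem[RS]{RS} S. Rallis and G. Schiffmann, On a relation between $\widetilde{SL}_2$ cusp forms and cusp forms on tube domains associated to orthogonal groups, Trans. Amer. Math. Soc. 263 (1981), 1--58.
\bibitem[Se]{Se} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.
\bibitem[Su]{Su} T. Sugano, Jacobi forms and the theta lifting, Comment. Math. Univ. St. Paul. 44 (1995), 1--58.
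\end{thebibliography}
\end{document}
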